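\documentclass[a4paper,12pt]{amsart}
\usepackage[top=3cm,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Jwf}{\mathcal{J}}
\newcommand{\Awf}{\mathcal{A}}
\newcommand{\Fwf}{\mathcal{F}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\Aor}{\mathbb{A}}
\newcommand{\Dor}{\mathbb{D}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\menos}{\smallsetminus}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}

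\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{teorema}{Theorem}
\renewcommand{\theteorema}{\Alph{teorema}}
\newtheorem{corolario}[teorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title[Hechler's theorem for $\SN$]{Hechler's theorem for the ideal of strong measure zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ideal $\SN$ of strong measure zero sets can have any cofinal type that a $\sigma$-ideal can have. For every $\sigma$-directed partial order $Q$ without maximal elements, there is a ccc extension in which $(\SN,\subseteq)$ has a cofinal subset isomorphic to $Q$. In addition, $\bfrak=\dfrak$ can be any uncountable regular cardinal that is smaller than $\add(\SN)$ or larger than $\cof(\SN)$.

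The forcing is not an iteration. It is an algebra of Baire sets modulo the sets that are null for every generic measure. With the same method we prove the consistency of $\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$, the one strict ordering of these four cardinals that had remained open.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which directed sets can be the cofinal type of the $\sigma$-ideal $\SN$ of strong measure zero sets. The problem underlies the work of Yorioka~\cite{Yor}, Cardona~\cite{Car}, and Cardona and Mej\'ia~\cite{CM}, who estimate $\cof(\SN)$ by comparing $\SN$ with powers of directed sets. We begin with the notation needed to state the results.

\begin{notation}\
\begin{enumerate}[label=(\arabic*)]
\item $\Nwf$ and $\Mwf$ are the null and meager ideals on $2^\omega$. The cardinals $\bfrak$, $\dfrak$, $\cfrak$, and $\add$, $\cov$, $\non$, $\cof$ of an ideal, are as in~\cite{BJ}.
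\item For $\sigma\in(2^{<\omega})^\omega$, put $\hgt_\sigma(m):=|\sigma(m)|$, and let $[\sigma]_\infty$ be the set of $y\in2^\omega$ that extend $\sigma(m)$ for infinitely many $m$.
\item For a directed set $Q$ without maximal elements, $\bfrak(Q)$ is the least size of an unbounded subset and $\dfrak(Q)$ is the least size of a cofinal subset. We call $Q$ \emph{$\sigma$-directed} if $\bfrak(Q)>\aleph_0$. In that case ccc forcing changes neither cardinal.
\end{enumerate}
\end{notation}

A set $Y\subseteq2^\omega$ has \emph{strong measure zero} if for each $f\in\omega^\omega$ it is covered by basic clopen sets given by strings of lengths $f(0),f(1),\dots$. Equivalently, for each $f$ there is a $\sigma$ with $f\leq^*\hgt_\sigma$ and $Y\subseteq[\sigma]_\infty$.

Hechler~\cite{Hec} showed that any $\sigma$-directed partial order without maximal elements embeds cofinally into $(\omega^\omega,\leq^*)$ in some ccc extension. Bartoszy\'nski and Kada~\cite{BaK} proved the corresponding theorem for $\Mwf$, and Burke and Kada~\cite{BuK} proved it for $\Nwf$. These ideals have Borel bases, so a single generic real can absorb all the members of the ideal that are coded in an intermediate model. The ideal $\SN$ has no such base, and its cofinality may exceed $\cfrak$.

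Accordingly, the cofinal type of $\SN$ has been computed only in special situations. It is $[\omega_2]^{\leq\aleph_0}$ in Laver's model of the Borel Conjecture~\cite{Lav}, and it is $\omega_2$ in a model of Goldstern, Judah and Shelah~\cite{GJS}. Yorioka~\cite{Yor} proved that it is $\lambda^\lambda$ when $\add(\Nwf)=\cof(\Nwf)=\lambda$. Cardona and Mej\'ia~\cite{CM} found much weaker hypotheses under which $\lambda^\lambda$ is Tukey below $\SN$. These results leave open whether $\SN$ must always be complicated. In particular, \cite[Section~7]{CM} asks which of $\bfrak$, $\dfrak$, $\non(\Nwf)$, $\cof(\Nwf)$ and $\mathrm{supcof}$ are below $\cof(\SN)$. Here $\mathrm{supcof}$, the supremum of the cofinalities of the Yorioka ideals, is at least $\dfrak$.

Our main result says that $\sigma$-directedness is the only restriction.

\begin{teorema}[Theorem~\ref{thm:hechler}]\label{A}
Let $Q$ be a $\sigma$-directed partial order without maximal elements. Let $\theta$ be an uncountable regular cardinal such that $\theta<\bfrak(Q)$ or $\theta>\dfrak(Q)$. Then some ccc poset forces the following.
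\begin{enumerate}[label=\rm(\alph*)]
\item There is a cofinal family $\{S_q:q\in Q\}$ in $\SN$ such that $S_p\subseteq S_q$ iff $p\leq q$.
\item $\add(\SN)=\non(\SN)=\bfrak(Q)$ and $\cov(\SN)=\cof(\SN)=\dfrak(Q)$.
\item $\bfrak=\dfrak=\theta\leq\non(\Nwf)$, and $\cfrak$ is the ground-model value of $(|Q|+\theta)^{\aleph_0}$.
\end{enumerate}
\end{teorema}

There is no assumption on the ground model. Some hypothesis on $\theta$ is necessary, see Remark~\ref{rem:theta}. Applying the theorem to $Q=\kappa\times\lambda$ gives:

\begin{corolario}\label{B}
Let $\kappa\leq\lambda$ and $\theta$ be uncountable regular cardinals with $\theta\notin[\kappa,\lambda]$. Then some ccc poset forces
\[\add(\SN)=\non(\SN)=\kappa,\quad \cov(\SN)=\cof(\SN)=\lambda\quad\text{and}\quad\bfrak=\dfrak=\theta\leq\non(\Nwf).\]
\end{corolario}

When $\theta>\lambda$, all five cardinals in the question above are larger than $\cof(\SN)$. The simplest instance, $\kappa=\lambda=\aleph_1$, also gives a negative answer to Yorioka's question of whether ZFC proves $\cof(\SN)>\aleph_1$. When $\theta=\aleph_1$, we obtain $\dfrak=\aleph_1<\add(\SN)=\cfrak=\kappa$ for any regular $\kappa=\kappa^{\aleph_0}>\aleph_1$. The countable support iteration in~\cite{GJS} gives this for $\kappa=\aleph_2$.

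Our second result concerns the order of the four characteristics. If they are pairwise different, there are two possibilities, and both are asked about in~\cite[Section~5]{Car}. Brendle, Cardona and Mej\'ia~\cite{BCM} forced the one with $\cov(\SN)<\non(\SN)$. The other cannot come from a finite support iteration of ccc posets whose length has uncountable cofinality, since these force $\cov(\SN)\leq\non(\SN)$; see~\cite{Paw} and~\cite[Section~5]{CM}. The closest earlier results are the consistency of $\add(\SN)=\non(\SN)<\cov(\SN)<\cof(\SN)$, due to Cardona, Mej\'ia and Rivera-Madrid~\cite{CMR}, and Brendle's model of $\aleph_1<\cov(\Mwf)=\non(\Nwf)<\cov(\Nwf)$~\cite{Bre}.

\begin{teorema}[Theorem~\ref{thm:order}]\label{C}
Let $\aleph_1<\kappa<\lambda=\lambda^{\aleph_0}$ with $\kappa$ and $\lambda$ regular. Then some ccc poset forces
\[\add(\SN)=\aleph_1<\non(\SN)=\kappa<\cov(\SN)=\cfrak=\lambda<\cof(\SN).\]
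\end{teorema}

Both theorems come from one construction. An auxiliary forcing, which collapses cardinals, adds a probability measure on a large product of copies of $\omega^\omega$. We then discard the measure and keep only a point that is random for it. The algebra generated by this point turns out to be ccc. Almost every proof rests on the fact that a finite modification of a generic measure is again generic.

For Theorem~\ref{A}, consider a real $y$ and its conditional distribution given the coordinates below some $q\in Q$. If this distribution has no atoms, a dominating real prevents $y$ from lying in any sufficiently fast cover computed from those coordinates. On the other hand, a single coordinate above $q$ can guess the atoms. So one generic cover captures every real that is captured, at arbitrarily fast rates, by covers computed below $q$. This replaces the amoeba reals of~\cite{BaK,BuK}.

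Several ingredients have predecessors. Making Cohen reals generic over only a part of a random extension is the idea behind Brendle's shattered iterations~\cite{Bre}. Brendle obtains the chain condition from finitely additive measures, and our averaging argument is in the same spirit. The use of dominating reals to keep sets out of $\SN$ goes back to Laver~\cite{Lav}. The estimate in Lemma~\ref{lem:avoid}(b) is a conditional form of the classical proof that strong measure zero sets are universally null.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:gen} introduces generic measures and proves the chain condition. Theorem~\ref{A} is proved in Section~\ref{sec:hechler} and Theorem~\ref{C} in Section~\ref{sec:order}; these two sections are independent of each other. Section~\ref{sec:Q} lists some problems that we could not solve.

\section{Generic measures}\label{sec:gen}

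As usual, we speak of generic objects over the ground model $V$ as if $V$ were countable. The construction has the following parameters.

\begin{definition}
A \emph{frame} consists of:
\begin{enumerate}[label=(\arabic*)]
\item a non-empty set $X$, a subset $R\subseteq X$, and sets $D(r)\subseteq X\menos\{r\}$ for $r\in R$;
\item an ordinal $\theta$, regarded as disjoint from $X$, and sets $X_\xi\subseteq X$ for $\xi<\theta$;
\item a family $\Awf$ of subsets of $X$.
\end{enumerate}
\end{definition}

We will have $R=\emptyset$ in Section~\ref{sec:hechler} and $\theta=0$ in Section~\ref{sec:order}. Fix a frame for the rest of this section.

\begin{notation}\
\begin{enumerate}[label=(\arabic*)]
\item Put $Z:=(\omega^\omega)^{X\cup\theta}$ and $I_\xi:=X_\xi\cup\xi$. The members of $X\times\omega$ are called \emph{entries}. The value of $z\in Z$ at the entry $(x,m)$ is $z_x(m)$.
\item A \emph{Baire} set or function on $Z$ is a Borel set or function that depends on countably many coordinates and is coded in $V$. It is \emph{supported in $I$} if it depends only on coordinates in $I$.
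\item If $t$ assigns natural numbers to finitely many entries, then $z[t]$ is $z$ with these entries overwritten by $t$. We put $F^t(z):=F(z[t])$ and $B^t:=\{z:z[t]\in B\}$.
\item Fix an enumeration $\la a_v:v<\omega\ra$ of $2^{<\omega}$, and call $v$ the \emph{code} of $a_v$. For $u,f\in\omega^\omega$, let $\sigma_{u,f}(m)$ be $a_{u(m)}$, cut or padded with zeros to length $f(m)$.
\end{enumerate}
\end{notation}

\begin{definition}\
\begin{enumerate}[label=(\arabic*)]
\item A \emph{block} $\pi$ is a finitely supported probability distribution, with rational weights, on $\omega^E$ for a finite set $E=\dom\pi$ of entries. We allow $E=\emptyset$.
\item A block \emph{protects} $r\in R$ if the parities of its entries in $\{r\}\times\omega$ form a uniformly distributed vector that is independent of its entries in $D(r)\times\omega$.
\item A \emph{system} is a pair $G=(\bar\pi,\bar d)$, where $\bar\pi=\la\pi_i:i<\omega\ra$ is a sequence of blocks whose domains partition $X\times\omega$, and $\bar d\in(\omega^\omega)^\theta$. Its measure $\mu_G$ on $Z$ is the product of the blocks $\pi_i$ and the point mass at $\bar d$.
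\item A \emph{finite modification} of $G$ is a system $G'$ with the same $\bar d$ and with $\pi'_i=\pi_i$ for almost all $i$. Let $E$ be a finite set of entries and $N<\omega$. We call $G'$ an \emph{$(E,N)$-modification} if, in addition, $\mu_{G'}$ and $\mu_G$ have the same marginal off $E$, and the values on $E$ are $\mu_{G'}$-almost surely below $N$.
\end{enumerate}
\end{definition}

Systems exist in extensions where $X$ is countable. A typical finite modification replaces several consecutive blocks by one block on the union of their domains, followed by empty blocks. We will also often use that a measurable function with countable range agrees, off a set of arbitrarily small measure, with a finite-valued function of finitely many of the entries on which it depends.

The next definition measures how well a real can be predicted from a set of coordinates.

\begin{definition}
Let $y\colon Z\to2^\omega$ be a Baire function, $B$ a Baire set and $A\in\Awf$. Put
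\[\pr_G(y,B,A;l):=\sup_s\ \mu_G\{z\in B: y(z)\rs l=s(z)\},\]
where $s$ ranges over the functions into $2^l$ that depend on finitely many entries of $A\times\omega$. The triple $(y,B,A)$ is \emph{diffuse for $G$} if $\lim_l\pr_{G'}(y,B,A;l)=0$ for every finite modification $G'$ of $G$.
\end{definition}

The supremum does not change if $s$ ranges over all measurable functions of $w=z\rs A$. Let $\nu_w(C)$ be the conditional probability, given $w$, that $z\in B$ and $y(z)\in C$. Then $\pr_G(y,B,A;l)$ is the expectation of the largest $\nu_w$-measure of a cylinder of length $l$. It decreases with $l$, and by compactness and dominated convergence,
\begin{equation}\label{eq:atom}
\lim_l\pr_G(y,B,A;l)=\int\max_{a\in2^\omega}\nu_{z\rs A}(\{a\})\,d\mu_G(z).
\end{equation}

\begin{definition}
A \emph{gauge of level $\xi<\theta$} is a finite formal sum $\gamma$ of terms of the following two kinds. Its value $\gamma_G(n,l)$ is the sum of the values of its terms.
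\begin{enumerate}[label=(G\arabic*)]
\item A Baire function $h\colon Z\to\omega^\omega$ supported in $I_\xi$. Its value is $\mu_G\{z:h(z)(n)>l\}$.
\item A triple $(y,B,A)$ with $y$ and $B$ supported in $I_\xi$ and $A\in\Awf$. Its value is $\pr_G(y,B,A;l)$ if the triple is diffuse for $G$, and $0$ otherwise.
\end{enumerate}
Let $\gamma^t$ be obtained by replacing each $h$ by $h^t$ and each $(y,B,A)$ by $(y^t,B^t,A)$. Put $\gamma^{E,N}:=\sum_{t\in N^E}\gamma^t$.
\end{definition}

Gauges belong to $V$. The value $\gamma_G(n,l)$ depends only on $\bar\pi$ and $\bar d\rs\xi$, and it decreases to $0$ as $l\to\infty$.

\begin{lemma}\label{lem:gauge}
If $G'$ is an $(E,N)$-modification of $G$, then $\gamma_{G'}\leq(\gamma^{E,N})_G$ for every gauge $\gamma$.
\end{lemma}
\begin{proof}
For any measurable $C$, the set $C^t$ with $t\in N^E$ does not depend on the entries in $E$. Hence
\[\mu_{G'}(C)\leq\sum_{t\in N^E}\mu_{G'}(C^t)=\sum_{t\in N^E}\mu_G(C^t).\]
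This handles the terms (G1). If $s$ depends only on $A$, then so does $s^t$. So we also get $\pr_{G'}(y,B,A;l)\leq\sum_t\pr_G(y^t,B^t,A;l)$.

Since $G$ and $G'$ have the same diffuse triples, it remains to show that $(y^t,B^t,A)$ is diffuse whenever $(y,B,A)$ is. Let $G_1$ be a finite modification of $G$, and let $T$ be the finite set of assignments on $\dom t$ that have positive $\mu_{G_1}$-probability. Let $G_2$ be $G_1$ with the entries in $\dom t$ made constant and equal to $t$. For any $s$ as in the definition of $\pr$,
\[\mu_{G_1}(B^t\cap\{y^t\rs l=s\})\leq\sum_{v\in T}\mu_{G_1}(B^t\cap\{y^t\rs l=s^v\})=\sum_{v\in T}\mu_{G_2}(B\cap\{y\rs l=s^v\}).\]
The right side is at most $|T|\cdot\pr_{G_2}(y,B,A;l)$, which tends to $0$.
\end{proof}

We now define the auxiliary forcing.

\begin{definition}
Let $\Qor$ consist of the pairs $(\beta,S)$, where $\beta$ is a finite sequence of blocks with disjoint domains and $S\subseteq R$ is finite. We put $(\beta',S')\leq(\beta,S)$ if $\beta'\supseteq\beta$, $S'\supseteq S$, and each new block protects every member of $S$. A block of independent fair bits protects everything. So the generic sequence $\bar\pi$ is infinite and its domains partition $X\times\omega$.

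Let $\Aor$ be $\Qor$ followed by the finite support iteration $\la\Dor_\xi:\xi<\theta\ra$ defined as follows. At stage $\xi$ we know $\bar\pi$ and $\bar d\rs\xi$. For a gauge $\gamma$ of level $\xi$, put
\[g_\gamma(n):=\min\{l:\gamma_G(n,l)\leq2^{-n}\}.\]
Let $\Fwf_\xi$ be the directed set of functions in $\omega^\omega$ that lie pointwise below some $g_\gamma$. Let $\Dor_\xi$ be Hechler forcing restricted to $\Fwf_\xi$. Its conditions are the pairs $(s,g)\in\omega^{<\omega}\times\Fwf_\xi$, and $(s',g')\leq(s,g)$ if $s'\supseteq s$, $g'\geq g$, and $s'(n)\geq g(n)$ for $|s|\leq n<|s'|$. Its generic real is $d_\xi$.

A system is \emph{generic} if it is obtained from an $\Aor$-generic filter over $V$.
\end{definition}

By induction on the largest element of the support, the conditions of the form
\[p=(\beta,S,\la s_\xi,\gamma_\xi:\xi\in u\ra)\]
are dense in $\Aor$. Here $u\subseteq\theta$ is finite, and $(s_\xi,\gamma_\xi)$ stands for the name of $(s_\xi,g_{\gamma_\xi})$. Every such tuple is a condition, and we use only these. We write $\dom\beta$ for the union of the domains of the blocks of $\beta$. The \emph{cells} of $\beta$ are the finitely many assignments on $\dom\beta$ that have positive probability under the product of these blocks.

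A system $G$ \emph{obeys} $p$ if:
\begin{enumerate}[label=(O\arabic*)]
\item $\beta\subseteq\bar\pi$, and each $\pi_i$ with $i\geq|\beta|$ protects every member of $S$;
\item for $\xi\in u$ we have $s_\xi\subseteq d_\xi$, and $(\gamma_\xi)_G(n,d_\xi(n))\leq2^{-n}$ for all $n\geq|s_\xi|$.
\end{enumerate}

\begin{lemma}\label{lem:mod}
Let $G$ be a generic system.
\begin{enumerate}[label=\rm(\alph*)]
\item $G$ obeys $p$ iff $p$ belongs to the generic filter.
\item Every finite modification $G'$ of $G$ is generic, and $V[G']=V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Conditions in the filter are clearly obeyed. Conversely, assume that (O1) holds. If $(\beta',S')$ is in the $\Qor$-generic filter and $|\beta'|\geq|\beta|$, then $(\beta',S\cup S')$ extends both it and $(\beta,S)$. So $(\beta,S)$ is compatible with the whole filter, and hence belongs to it. The same argument applies to each $\Dor_\xi$.

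(b) Suppose that $\pi_i=\pi'_i$ for $i\geq n$. Replacing $\bar\pi\rs n$ by $\bar\pi'\rs n$ is an isomorphism between the cones of $\Qor$ below $(\bar\pi\rs n,\emptyset)$ and below $(\bar\pi'\rs n,\emptyset)$. Thus $\bar\pi'$ is $\Qor$-generic and $V[\bar\pi']=V[\bar\pi]$.

In this model, the iterations defined from $\bar\pi$ and from $\bar\pi'$ are identical. Indeed, suppose that they agree below $\xi$. For suitable $E$ and $N$, each of the two systems is an $(E,N)$-modification of the other. By Lemma~\ref{lem:gauge}, they give the same set $\Fwf_\xi$, and so the same $\Dor_\xi$. Hence $\bar d$ is generic for both iterations.
\end{proof}

\begin{definition}
Let $\Jwf$ be the family of Baire sets $B\subseteq Z$ such that $\Aor$ forces $\mu_G(B)=0$. This is a proper $\sigma$-ideal in $V$. Let $\Por$ be the algebra of Baire sets modulo $\Jwf$.
\end{definition}

By Lemma~\ref{lem:mod}(a), we have the following criterion:
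\begin{equation}\label{eq:crit}
\parbox{0.8\textwidth}{$B\in\Jwf$ if for every $p$ and every $\delta>0$ there is a generic system $G$ that obeys $p$ and satisfies $\mu_G(B)\leq\delta$.}
\end{equation}

\begin{theorem}\label{thm:ccc}
$\Por$ has the ccc.
\end{theorem}
\begin{proof}
Let $B_\alpha\notin\Jwf$ for $\alpha<\omega_1$. Choose rationals $\delta_\alpha>0$ and conditions
\[p_\alpha=(\beta_\alpha,S_\alpha,\la s_{\alpha,\xi},\gamma_{\alpha,\xi}:\xi\in u_\alpha\ra)\]
forcing $\mu_G(B_\alpha)>\delta_\alpha$. After thinning out, we may assume that $\delta_\alpha=\delta$, $|\beta_\alpha|=n$ and $|\dom\beta_\alpha|=k$ for all $\alpha$, and that all cells take values below one even number $N>0$. We may also assume that the $u_\alpha$ form a $\Delta$-system, and that $s_{\alpha,\xi}$ does not depend on $\alpha$ when $\xi$ is in the root.

Fix $K>N^k/\delta$ and put $E:=\bigcup_{\alpha<K}\dom\beta_\alpha$. Define a condition $p$ as follows. Its blocks are the uniform distribution on $N^E$ followed by $n$ empty blocks. Its protected set is $\bigcup_{\alpha<K}S_\alpha$. At $\xi\in\bigcup_{\alpha<K}u_\alpha$ it has the stem $s_{\alpha,\xi}$, and its gauge is the sum of the $\gamma_{\alpha,\xi}^{E,N}$ over all $\alpha<K$ with $\xi\in u_\alpha$.

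Let $G$ be a generic system obeying $p$. For $\alpha<K$, obtain $G_\alpha$ by replacing the first $n+1$ blocks of $G$ by $\beta_\alpha$ followed by the uniform distribution on $N^{E\menos\dom\beta_\alpha}$. This last block protects everything, since $N$ is even. Moreover, $G_\alpha$ is an $(E,N)$-modification of $G$. By Lemmas~\ref{lem:gauge} and~\ref{lem:mod}, it is generic and obeys $p_\alpha$. Since $\mu_G\geq N^{-k}\mu_{G_\alpha}$, we get $\mu_G(B_\alpha)>N^{-k}\delta>1/K$ for every $\alpha<K$. So two of these sets have an intersection of positive $\mu_G$-measure, and this intersection is not in $\Jwf$.
\end{proof}

Consequently, $\Por$ is a complete Boolean algebra. We use the standard facts about ccc quotients of this kind (cf.~\cite[Chapter~2]{Zap}). The generic filter determines a point $z\in Z$ that avoids every member of $\Jwf$, and each real of $V[z]$ has the form $F(z)$ for a Baire function $F$. We say that such a real is \emph{supported in $I$} if $F$ can be chosen to be supported in $I$. Counting Baire functions shows that $\cfrak$ in $V[z]$ is at most the ground-model value of $(|X|+|\theta|+\aleph_0)^{\aleph_0}$.

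\section{Cofinal types of the strong measure zero ideal}\label{sec:hechler}

Fix $Q$ and $\theta$ as in Theorem~\ref{A}. We use the frame given by
\[X:=Q\times\theta,\qquad R:=\emptyset,\qquad X_\xi:=Q\times\xi,\qquad \Awf:=\{A_q:q\in Q\},\]
where $A_q:=\{(p,\xi)\in X:p\leq q\}$. In $V[z]$, let $M_q$ be the set of reals supported in $A_q\cup\theta$. Supports are countable, so every real belongs to some $M_q$ and is supported in some $I_\xi$.

We first record the effect of the gauges.

\begin{lemma}\label{lem:avoid}
The following hold in $V[z]$ for each $\xi<\theta$.
\begin{enumerate}[label=\rm(\alph*)]
\item $z_\xi$ eventually dominates every member of $\omega^\omega$ that is supported in $I_\xi$.
\item Assume that $y$ and $B$ are supported in $I_\xi$, that $(y,B,A_q)$ is diffuse for every generic system, and that $z\in B$. Then $y(z)\notin[\tau]_\infty$ for every $\tau\in M_q$ with $z_\xi\leq^*\hgt_\tau$.
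\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be generic and let $\gamma$ be a gauge of level $\xi$. By density, $\gamma_G(n,d_\xi(n))\leq2^{-n}$ for almost all $n$. Taking $\gamma=h$ and applying the Borel--Cantelli lemma, we see that $\{z:h(z)\not\leq^* z_\xi\}$ is $\mu_G$-null. This proves (a).

For (b), take $\gamma=(y,B,A_q)$, and let $\tau$ be a Baire function supported in $A_q\cup\theta$. The coordinates in $\theta$ are constant under $\mu_G$. Hence, for almost all $n$,
\[\mu_G\{z\in B:|\tau(z)(n)|\geq z_\xi(n)\text{ and }\tau(z)(n)\subseteq y(z)\}\leq\pr_G(y,B,A_q;d_\xi(n))\leq2^{-n}.\]
Apply the Borel--Cantelli lemma again.
\end{proof}

The core of the proof is that a real which escapes a suitable generic cover is diffuse. The real may depend on the cover itself, so guessing its likely values may change them. For this reason we guess in many rounds and then average.

\begin{mainlemma}\label{main}
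Let $q<q'$ in $Q$, $\zeta<\theta$ and $x:=(q',\zeta)$. Let $f\colon Z\to\omega^\omega$ be a Baire function supported in $I_\zeta$, let $y\colon Z\to2^\omega$ be any Baire function, and let $m_0<\omega$. Put
\[B:=\{z:\ \sigma_{z_x,f(z)}(m)\not\subseteq y(z)\text{ for all }m\geq m_0\}.\]
Then $(y,B,A_q)$ is diffuse for every generic system.
\end{mainlemma}
\begin{proof}
Fix a condition $p=(\beta,\emptyset,\la s_\xi,\gamma_\xi:\xi\in u\ra)$ and an integer $K\geq1$. We will find a generic system $G^*$ that obeys $p$ and satisfies
\begin{equation}\label{eq:goal}
\lim_l\pr_{G^*}(y,B,A_q;l)\leq 4/K.
\end{equation}
It follows that no condition forces the limit to exceed a positive rational, so the limit is $0$ for every generic system. By Lemma~\ref{lem:mod}(b), this proves the lemma.

\smallskip
\emph{Step 1: choosing a generic system.}
Let $T$ be the set of cells of $\beta$. Choose a set $H$ of $K^2|T|$ entries of the form $(x,m)$, with $m\geq m_0$ and outside $\dom\beta$. Note that $x\notin A_q$ and $x\notin I_\zeta$.

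First take $(\bar\pi,\bar d\rs\zeta)$ generic for the part of $\Aor$ below stage $\zeta$, and containing the restriction of $p$ to that part. This determines the distribution of $f$. So we can choose $l_0$ such that the event
\[C:=\{z: f(z)(m)>l_0\text{ for some }(x,m)\in H\}\]
has measure less than $1/K$. Let $N$ be larger than the codes of all strings of length $l_0$. Now choose the rest of the generic filter so that it contains $(s_\xi,\gamma_\xi^{H,N})$ for all $\xi\in u\menos\zeta$. Let $G$ be the resulting generic system, and put $\mu:=\mu_G$.

\smallskip
\emph{Step 2: the rounds.}
Write $w=z\rs A_q$. A \emph{guess} is a function $v$ with values in $N^H$ that depends on finitely many entries of $(A_q\times\omega)\menos\dom\beta$. Let $\mu^v$ be the image of $\mu$ under $z\mapsto z[v(w)]$. Since $x\notin A_q$, the distribution of $w$ is the same under $\mu^v$ as under $\mu$. Let $\nu^v_w$ be the conditional distribution of $y$ on $B$ given $w$, computed with $\mu^v$. Call $a\in2^\omega$ \emph{heavy for $(v,w)$} if $\nu^v_w(\{a\})\geq1/K$. There are at most $K$ such points, and they can be listed measurably in $w$.

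We choose guesses $v_0,\dots,v_{K-1}$ by recursion. Assume that $v_j$ is given for $j<i$. Consider the points that are heavy for $(v_j,w[t])$ for some $j<i$ and some $t\in T$. This makes sense for almost all $w$, because $t$ has positive probability and the entries in $\dom\beta$ are independent of the other entries. There are at most $K^2|T|=|H|$ such points, and the set of them does not depend on the entries of $w$ in $\dom\beta$. By approximation, we can choose a guess $v_i$ with the following property:
\begin{quote}
off a set of $w$ of measure less than $1/K^2$, the code of $a\rs l_0$ occurs among the values of $v_i(w)$ for each of these points $a$.
\end{quote}
Call $w$ \emph{good} if it is in none of the $K$ exceptional sets and $w=w[t]$ for some $t\in T$. The set of $w$ that are not good has measure less than $1/K$.

\smallskip
\emph{Step 3: the average of the rounds obeys $p$.}
Choose $n'>|\beta|$ such that the blocks $\pi_i$ with $|\beta|\leq i<n'$ cover $H$ and all entries read by the guesses. Replace these blocks by the following single block, followed by empty blocks. Sample the entries as before, choose $i<K$ uniformly and independently, and overwrite $H$ by $v_i(w)$.

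The resulting system $G^*$ is an $(H,N)$-modification of $G$, so it is generic. Its measure is $\frac1K\sum_{i<K}\mu^{v_i}$. It begins with $\beta$, so (O1) holds. By Lemma~\ref{lem:gauge}, (O2) holds for $\xi\in u\menos\zeta$.

Now let $\xi\in u\cap\zeta$. We claim that no term of $\gamma_\xi$ has a larger value for $G^*$ than for $G$. The functions and sets in these terms are supported in $I_\xi$, so they do not depend on $x$. In particular, the terms (G1) keep their values. Consider a term $(y',B',A_{q''})$. It is diffuse for $G^*$ iff it is diffuse for $G$.
\begin{itemize}
\item If $x\notin A_{q''}$, then nothing in the definition of $\pr$ depends on $H$, so the value is unchanged.
\item If $x\in A_{q''}$, then $q<q'\leq q''$, so $A_q\subseteq A_{q''}$. Hence, if $s$ depends only on $A_{q''}$, so does $s_i(z):=s(z[v_i(w)])$. Therefore
\[\mu^{v_i}(B'\cap\{y'\rs l=s\})=\mu(B'\cap\{y'\rs l=s_i\})\leq\pr_G(y',B',A_{q''};l),\]
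and we average over $i$.
\end{itemize}
This proves the claim. Since $G$ satisfies (O2) at $\xi$, so does $G^*$. Thus $G^*$ obeys $p$.

\smallskip
\emph{Step 4: the atoms are small.}
Let $e(w):=\mu(C\mid w)$. The event $C$ does not depend on $x$, so this is also its conditional probability under each $\mu^{v_i}$. Fix a good $w$ and a point $a\in2^\omega$.

Suppose that $a$ is heavy for $(v_j,w)$ and that $j<i<K$. Then, under $\mu^{v_i}$ and given $w$, some entry $(x,m)\in H$ holds the code of $a\rs l_0$. Off $C$, this gives $\sigma_{z_x,f(z)}(m)\subseteq a$, so we cannot have both $z\in B$ and $y(z)=a$. Hence $\nu^{v_i}_w(\{a\})\leq e(w)$.

So the mass of $a$ is below $1/K$ in every round before it first becomes heavy. It is at most $1$ in that round, and at most $e(w)$ in every later round. All the measures $\mu^{v_i}$ give $w$ the same distribution, so the conditional mass of $a$ under $G^*$ is
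\[\frac1K\sum_{i<K}\nu^{v_i}_w(\{a\})\leq\frac2K+e(w).\]
The integral of $e$ is less than $1/K$, and the $w$ that are not good contribute less than $1/K$. Now~\eqref{eq:goal} follows from~\eqref{eq:atom}.
\end{proof}

When the rate of the cover is known in advance, a single round is enough and any coordinates may be read. We need this only to estimate $\non(\Nwf)$. Let $\mathrm{id}$ be the identity on $\omega$.

\begin{lemma}\label{lem:null}
Let $x\in X$, and let $y\colon Z\to2^\omega$ be a Baire function that does not depend on $x$. Then $\Por$ forces $y(z)\in[\sigma_{z_x,\mathrm{id}}]_\infty$.
\end{lemma}
\begin{proof}
Fix $m_0$, and let $B$ be the set of $z$ such that $\sigma_{z_x,\mathrm{id}}(m)\not\subseteq y(z)$ for all $m\geq m_0$. We verify~\eqref{eq:crit} for given $p$ and $\delta$. For the cells $t$ of the sequence $\beta$ of $p$, choose distinct $m_t\geq m_0$ with $(x,m_t)\notin\dom\beta$. Let $H$ be the set of these entries, and let $N$ exceed the codes of all strings of length at most $\max_t m_t$.

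Take a generic $G$ obeying the condition obtained from $p$ by replacing each $\gamma_\xi$ by $\gamma_\xi^{H,N}$. The code of $y(z[t])\rs m_t$ does not depend on the entries in $\dom\beta\cup H$. Approximate these codes, with total error less than $\delta$, by a function $v$ into $N^H$ that depends on finitely many entries outside $\dom\beta\cup H$. Overwrite $H$ by $v$, merging finitely many blocks after $\beta$. The result $G'$ is an $(H,N)$-modification of $G$, so it is generic and obeys $p$. Almost surely $z=z[t]$ for some cell $t$, so $\mu_{G'}(B)<\delta$.
\end{proof}

We can now prove Theorem~\ref{A}.

\begin{theorem}\label{thm:hechler}
In $V[z]$, for $q\in Q$, let $S_q$ be the set of $y\in2^\omega$ with the following property: for cofinally many $\xi<\theta$ there is a $\tau\in M_q$ with $z_\xi\leq^*\hgt_\tau$ and $y\in[\tau]_\infty$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item $\{S_q:q\in Q\}$ is a cofinal subfamily of $\SN$, and $S_p\subseteq S_q$ iff $p\leq q$.
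\item $\add(\SN)=\non(\SN)=\bfrak(Q)$ and $\cov(\SN)=\cof(\SN)=\dfrak(Q)$.
\item $\bfrak=\dfrak=\theta\leq\non(\Nwf)$, and $\cfrak$ is the ground-model value of $(|Q|+\theta)^{\aleph_0}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We first show that $S_q\in\SN$. Let $f(z)\in\omega^\omega$, with $f$ supported in $I_\zeta$. Choose $q'>q$, and put $x:=(q',\zeta)$ and $\sigma:=\sigma_{z_x,f(z)}$, so that $\hgt_\sigma=f(z)$. Suppose that $y(z)\notin[\sigma]_\infty$. Then $z$ belongs to the set $B$ of Main Lemma~\ref{main} for some $m_0$. For all large $\xi$, both $y$ and $B$ are supported in $I_\xi$. By the Main Lemma and Lemma~\ref{lem:avoid}(b), $y(z)\notin S_q$. Hence $S_q\subseteq[\sigma]_\infty$.

Next let $Y\in\SN$. For each $\xi<\theta$, choose $\tau_\xi$ with $z_\xi\leq^*\hgt_{\tau_\xi}$ and $Y\subseteq[\tau_\xi]_\infty$, and choose $q_\xi$ with $\tau_\xi\in M_{q_\xi}$. If $\theta<\bfrak(Q)$, the $q_\xi$ have an upper bound $q$. If $\theta>\dfrak(Q)$, we can take the $q_\xi$ in a cofinal set of size less than $\theta$, and then some $q$ occurs cofinally often. In both cases $Y\subseteq S_q$.

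It is clear that $p\leq q$ implies $S_p\subseteq S_q$. For the converse, let $y_p\in2^\omega$ be the sequence of parities of $z_{(p,0)}$. The covers $\tau(n):=y_p\rs z_\xi(n)$ belong to $M_p$, so $y_p\in S_p$. Assume $p\not\leq q$. By density, infinitely many blocks of a generic system consist of a single fair bit at an entry of $(p,0)$. These bits are independent of each other and of the entries in $A_q\times\omega$, so $(y_p,Z,A_q)$ is diffuse. By Lemma~\ref{lem:avoid}(b), $y_p\notin S_q$. We have shown that
\begin{equation}\label{eq:points}
y_p\in S_q\iff p\leq q,
\end{equation}
and (a) follows.

(b) By (a), $\add(\SN)=\bfrak(Q)$ and $\cof(\SN)=\dfrak(Q)$. By (a) and~\eqref{eq:points}, a set $\{y_p:p\in P\}$ belongs to $\SN$ only if $P$ is bounded in $Q$. Likewise, a family $\{S_q:q\in P\}$ covers all the points $y_p$ only if $P$ is cofinal. So $\non(\SN)\leq\bfrak(Q)$ and $\cov(\SN)\geq\dfrak(Q)$. The reverse inequalities hold because $\add(\SN)\leq\non(\SN)$ and $\cov(\SN)\leq\cof(\SN)$.

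(c) By Lemma~\ref{lem:avoid}(a), $\la z_\xi:\xi<\theta\ra$ is a $\leq^*$-increasing dominating sequence, and every set of fewer than $\theta$ reals is bounded. So $\bfrak=\dfrak=\theta$. Given fewer than $\theta$ members of $2^\omega$, some $x\in X$ lies outside all of their supports. By Lemma~\ref{lem:null}, they all belong to the null set $[\sigma_{z_x,\mathrm{id}}]_\infty$. Thus $\theta\leq\non(\Nwf)$. Finally, the reals $y_p$ are distinct by~\eqref{eq:points}, so $\cfrak\geq|Q|+\theta$. Together with $\cfrak^{\aleph_0}=\cfrak$ and the upper bound from Section~\ref{sec:gen}, this determines $\cfrak$.
\end{proof}

\begin{remark}\label{rem:theta}
The hypothesis on $\theta$ cannot be omitted. If the conclusion held for $Q=\theta$, we would have $\add(\Mwf)=\min\{\bfrak,\non(\SN)\}=\theta$, and hence $\cov(\Mwf)=\dfrak=\cof(\SN)$. But it is proved in~\cite[Section~4]{CM} that $\dfrak\leq\cof(\SN)$ implies $\cov(\Mwf)<\cof(\SN)$.
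\end{remark}

\section{Separating the four cardinal characteristics}\label{sec:order}

In this section $\theta=0$, so there are no gauges and obeying a condition means (O1). We start with a lemma that holds for any such frame.

\begin{lemma}\label{lem:generics}
The following hold in $V[z]$.
\begin{enumerate}[label=\rm(\alph*)]
\item For $r\in R$, the sequence of parities of $z_r$ avoids every Borel null set coded by a real supported in $D(r)$.
\item Let $x\in X\menos R$ and $D\subseteq X\menos\{x\}$, with $D\in V$. Then $z_x$ is not eventually dominated by any real supported in $D$.
\item Assume in addition that $x\notin D(r)$ for all $r\in R\cap D$. Then $z_x$ belongs to every dense open subset of $\omega^\omega$ coded by a real supported in $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In a generic system, almost all blocks protect $r$. So, apart from finitely many of them, the parities of $z_r$ are independent fair bits that are jointly independent of $z\rs D(r)$. Now apply Fubini's theorem, using that the closure of a null set under finite changes is null.

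For (b) and (c) we use~\eqref{eq:crit}. Fix $p=(\beta,S)$, $\delta>0$, and a generic $G$ obeying $p$.

(b) Let $h\colon Z\to\omega^\omega$ be a Baire function supported in $D$, and let $m_0<\omega$. Choose $m\geq m_0$ with $(x,m)\notin\dom\beta$, and choose $v$ with $\mu_G\{z:h(z)(m)\geq v\}<\delta$. Make the entry $(x,m)$ constant and equal to $v$. The modified block still protects $S$, so the new system obeys $p$. In this system, the set of $z$ with $z_x(i)\leq h(z)(i)$ for all $i\geq m_0$ has measure less than $\delta$.

(c) Let $z\mapsto U(z)$ be a Baire assignment of dense open sets, supported in $D$. Choose $m$ such that all entries of $x$ in $\dom\beta$ have index below $m$. For a cell $t$ of $\beta$, let $b_t\in\omega^m$ agree with $t$ on these entries and be $0$ elsewhere.

There are finitely many cells. So for each $z$ there is a string $Y$ such that
\begin{equation}\label{eq:works}
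\text{every extension of }b_t{}^\frown Y\text{ lies in }U(z[t]),\text{ for every cell }t.
\end{equation}
This property of $Y$ is inherited by longer strings, and it depends only on the entries in $(D\times\omega)\menos\dom\beta$. Hence there is a finite-valued function $Y$ of finitely many of these entries, whose values all have the same length $l$, such that~\eqref{eq:works} holds with $\mu_G$-probability greater than $1-\delta$.

Take finitely many consecutive blocks, starting right after $\beta$, that cover the entries read by $Y$ and all entries $(x,i)\notin\dom\beta$ with $i<m+l$. Replace them by a single block as follows.
\begin{itemize}
\item The entries in $D\times\omega$ keep their joint distribution.
\item The entries $(x,i)$ with $i<m$ are $0$, and $(x,m+i)$ is $Y(i)$ for $i<l$.
\item All other entries are fair bits, independent of each other and of the rest.
\end{itemize}
We check that the new block protects each $r\in S$. If $r\notin D$, its entries are among the independent bits. If $r\in D$, then $x\notin D(r)$. So the entries in $D(r)\times\omega$ consist of entries whose joint distribution with those of $r$ is unchanged, together with independent bits.

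Thus the new system $G'$ is generic and obeys $p$. It has the same marginal on $D$ as $G$. Almost surely there is a cell $t$ such that $z=z[t]$ and $z_x$ extends $b_t{}^\frown Y$. Therefore $\mu_{G'}\{z:z_x\notin U(z)\}<\delta$.
\end{proof}

Now fix $\kappa$ and $\lambda$ as in Theorem~\ref{C}. Let $X$ consist of three coordinates $c_\alpha$, $r_\alpha$ and $s_\alpha$ for each $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in\omega_1\times\kappa\times\lambda$. For $J\subseteq\{0,1,2\}$, let $D_J(\alpha)$ be the set of coordinates whose index $\alpha'$ satisfies $\alpha'_j<\alpha_j$ for all $j\in J$. Let $R$ consist of all the $r_\alpha$ and $s_\alpha$, and put
\[D(r_\alpha):=D_{\{0,1\}}(\alpha),\qquad D(s_\alpha):=D_{\{2\}}(\alpha).\]
In $V[z]$, let $M_J(\alpha)$ be the set of reals supported in $D_J(\alpha)$. For each $J$, every real belongs to some $M_J(\alpha)$. Write $\hat r_\alpha$ and $\hat s_\alpha$ for the sequences of parities of $z_{r_\alpha}$ and $z_{s_\alpha}$.

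\begin{lemma}\label{lem:small}
If $J=\{0,2\}$ or $J=\{1,2\}$, then $M_J(\alpha)\cap2^\omega\in\SN$ for every $\alpha$.
\end{lemma}
\begin{proof}
Given $f\in\omega^\omega$, increase $\alpha$ so that $f\in M_J(\alpha)$. The set $J$ meets both $\{0,1\}$ and $\{2\}$. Hence no $r\in R\cap D_J(\alpha)$ has $c_\alpha\in D(r)$, and Lemma~\ref{lem:generics}(c) applies to $x=c_\alpha$ and $D=D_J(\alpha)$. For $y\in M_J(\alpha)\cap2^\omega$ and $m_0<\omega$, the set of $u\in\omega^\omega$ such that $\sigma_{u,f}(m)\subseteq y$ for some $m\geq m_0$ is dense open and coded in $M_J(\alpha)$. So $M_J(\alpha)\cap2^\omega\subseteq[\sigma_{z_x,f}]_\infty$.
\end{proof}

Let $\dfrak_\lambda$ be the cofinality of $\lambda^\lambda$ under the pointwise order. Recall that $\dfrak_\lambda>\lambda$. The following is Theorem~\ref{C}.

\begin{theorem}\label{thm:order}
In $V[z]$ we have $\add(\SN)=\aleph_1$, $\non(\SN)=\kappa$, $\cov(\SN)=\cfrak=\lambda$ and $\dfrak_\lambda\leq\cof(\SN)\leq2^\lambda$.
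\end{theorem}
\begin{proof}
For $i<\omega_1$, put $Y_i:=\{\hat r_{(i,\eta,0)}:\eta<\kappa\}$. This set is contained in $M_{\{0,2\}}((i+1,0,1))$, so it belongs to $\SN$. On the other hand, each Borel null set is coded in some $M_{\{0,1\}}((i,\eta,0))$, and then it omits $\hat r_{(i,\eta,0)}$ by Lemma~\ref{lem:generics}(a). So $\bigcup_{i<\omega_1}Y_i$ is not null, and in particular it is not in $\SN$. Hence $\add(\SN)=\aleph_1$ and $\non(\SN)\leq\kappa$.

Any set of fewer than $\kappa$ reals is contained in some $M_{\{1,2\}}(\alpha)$, so $\non(\SN)\geq\kappa$. Any fewer than $\lambda$ Borel null sets are coded in one $M_{\{2\}}(\alpha)$, and they all omit $\hat s_\alpha$. Therefore
\[\lambda\leq\cov(\Nwf)\leq\cov(\SN)\leq\cfrak\leq\lambda.\]
This also gives $\cof(\SN)\leq2^\lambda$.

It remains to find a Tukey connection from $\lambda^\lambda$ into $\SN$. For $\gamma<\lambda$, put
\[u_\gamma:=z_{c_{(0,0,\gamma)}}\qquad\text{and}\qquad n_\gamma(k):=k+\sum_{i\leq k}u_\gamma(i).\]
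Let $P_\gamma$ be the perfect set of all $y\in2^\omega$ that vanish outside the range of $n_\gamma$, and let $h_\gamma\colon2^\omega\to P_\gamma$ be the natural homeomorphism. Let $W$ be the countable set of sequences that are eventually zero.

We claim that $P_\gamma\subseteq U$ whenever $U\supseteq W$ is open and coded in $M_{\{2\}}((0,0,\gamma))$. From $U$ we can compute an increasing function $F$ such that every $y$ that vanishes on the interval $(n,F(n))$ lies in $U$. If $n_\gamma(k+1)<F(n_\gamma(k))$ for all $k$, then $u_\gamma(k)\leq n_\gamma(k)\leq F^k(n_\gamma(0))$ for all $k$, where $F^k$ is the $k$-th iterate. This contradicts Lemma~\ref{lem:generics}(b). So for some $k$, every member of $P_\gamma$ vanishes on $(n_\gamma(k),F(n_\gamma(k)))$, and the claim follows.

For $g\in\lambda^\lambda$, define
\[K_g:=\{h_\gamma(\hat s_{(0,0,\eta)}):\gamma<\lambda,\ \eta<g(\gamma)\}.\]
We show that $K_g\in\SN$. Given $f\in\omega^\omega$, cover $W$ by cylinders of lengths $f(0),f(2),\dots$, and let $U$ be their union. By the claim, there is a $\gamma_0<\lambda$ such that $P_\gamma\subseteq U$ for all $\gamma\geq\gamma_0$. Since $\lambda$ is regular, $K_g\menos U$ is contained in $M_{\{1,2\}}((0,1,\gamma_1))$ for some $\gamma_1<\lambda$. By Lemma~\ref{lem:small}, it can be covered by cylinders of lengths $f(1),f(3),\dots$.

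Finally, let $Y\in\SN$. For each $\gamma$, the set $h_\gamma^{-1}[Y]$ is a uniformly continuous image of $Y\cap P_\gamma$. So it has strong measure zero, and hence it is null. By Lemma~\ref{lem:generics}(a), it omits $\hat s_{(0,0,\eta)}$ for some $\eta=g_Y(\gamma)<\lambda$. Thus $K_g\subseteq Y$ implies $g\leq g_Y$, and so $\dfrak_\lambda\leq\cof(\SN)$.
\end{proof}

The poset $\Por$ is ccc and has size $\lambda$, so it preserves $\dfrak_\lambda$ and $2^\lambda$. Hence $\cof(\SN)=\nu$ in the extension whenever $\dfrak_\lambda=2^\lambda=\nu$ in $V$. For example, over a model of GCH the four characteristics can be forced to be $\aleph_1$, $\aleph_2$, $\aleph_3$ and $\aleph_4$, in the order of Theorem~\ref{C}.

\section{Open questions}\label{sec:Q}

Theorem~\ref{A} realizes every cofinal type, but in its models $\non(\SN)=\add(\SN)$ and $\cov(\SN)=\cof(\SN)$. Theorem~\ref{C} separates all four cardinals, but only with $\add(\SN)=\aleph_1$. We have not been able to combine the two constructions.

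\begin{question}
Is $\aleph_1<\add(\SN)<\non(\SN)<\cov(\SN)<\cof(\SN)$ consistent?
\end{question}

The natural approach is to add slaloms over parts of the extension, so that $\add(\Nwf)$ becomes large. The proof of Theorem~\ref{thm:ccc} then breaks down, because it needs arbitrarily many conditions to be compatible at once.

We also do not know whether $S_q=M_q\cap2^\omega$ in Theorem~\ref{thm:hechler}. A positive answer would bear on the following problem, which for $\kappa=\aleph_2$ is solved in~\cite{GJS}.

\begin{question}
Given a regular $\kappa>\aleph_2$, is it consistent that $\SN=[2^\omega]^{<\kappa}$?
\end{question}

Remark~\ref{rem:theta} shows that the cofinal types of $\SN$ and $\omega^\omega$ cannot be chosen independently.

\begin{question}
Which pairs of $\sigma$-directed sets can be, simultaneously, the cofinal types of $(\SN,\subseteq)$ and $(\omega^\omega,\leq^*)$?
\end{question}

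{\small
\begin{thebibliography}{CMR22}

\bibitem[BJ95]{BJ} T.~Bartoszy\'nski and H.~Judah. \emph{Set Theory: On the Structure of the Real Line}. A K Peters, 1995.

\bibitem[BaK05]{BaK} T.~Bartoszy\'nski and M.~Kada. Hechler's theorem for the meager ideal. \emph{Topology Appl.} 146/147 (2005), 429--435.

\bibitem[Bre23]{Bre} J.~Brendle. Shattered iterations. arXiv:2302.05069.

\bibitem[BCM23]{BCM} J.~Brendle, M.~A. Cardona and D.~A. Mej\'ia. Separating cardinal characteristics of the strong measure zero ideal. arXiv:2309.01931.

\bibitem[BuK04]{BuK} M.~R. Burke and M.~Kada. Hechler's theorem for the null ideal. \emph{Arch. Math. Logic} 43 (2004), 703--722.

\bibitem[Car22]{Car} M.~A. Cardona. On cardinal characteristics associated with the strong measure zero ideal. \emph{Fund. Math.} 257 (2022), 289--304.

\bibitem[CM25]{CM} M.~A. Cardona and D.~A. Mej\'ia. More about the cofinality and the covering of the ideal of strong measure zero sets. \emph{Ann. Pure Appl. Logic} 176 (2025), 103537. arXiv:2304.12805.

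\bibitem[CMR22]{CMR} M.~A. Cardona, D.~A. Mej\'ia and I.~E. Rivera-Madrid. The covering number of the strong measure zero ideal can be above almost everything else. \emph{Arch. Math. Logic} 61 (2022), 599--610.

\bibitem[GJS93]{GJS} M.~Goldstern, H.~Judah and S.~Shelah. Strong measure zero sets without Cohen reals. \emph{J. Symbolic Logic} 58 (1993), 1323--1341.

\bibitem[Hec74]{Hec} S.~H. Hechler. On the existence of certain cofinal subsets of ${}^\omega\omega$. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part II, Amer. Math. Soc., 1974, 155--173.

\bibitem[Lav76]{Lav} R.~Laver. On the consistency of Borel's conjecture. \emph{Acta Math.} 137 (1976), 151--169.

\bibitem[Paw90]{Paw} J.~Pawlikowski. Finite support iteration and strong measure zero sets. \emph{J. Symbolic Logic} 55 (1990), 674--677.

\bibitem[Yor02]{Yor} T.~Yorioka. The cofinality of the strong measure zero ideal. \emph{J. Symbolic Logic} 67 (2002), 1373--1384.

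\bibitem[Zap08]{Zap} J.~Zapletal. \emph{Forcing Idealized}. Cambridge University Press, 2008.

\end{thebibliography}
}

\end{document}
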